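\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={6in,8.4in},centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}

\title[Recovering a metric from infinitely many eigenpairs]{Recovering a Riemannian metric from an arbitrary infinite set of eigenpairs, with applications to passive imaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
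We prove that an Anosov surface and a potential on it are determined by any infinite set of eigenvalues, together with the restriction of one non-normalized eigenfunction for each of them to an open set whose complement is covered by disjoint discs. The set of eigenvalues may be arbitrarily sparse, and the open set may have arbitrarily small area. The competing surface is only required to satisfy an observability bound, which follows from geometric control.

Consequently, a single passive measurement for the heat, Schr\"odinger or wave equation determines the surface, the potential and the initial state, for every initial state that is not a finite sum of eigenfunctions. In all dimensions, and with no chaotic dynamics, we also show that a random choice of about $N^\eps$ of the first $N$ eigenpairs almost surely determines the boundary distance function of a simple inclusion.
\end{abstract}

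\maketitle

\section{Introduction}

Since Kac \cite{Kac}, inverse spectral theory has asked how much of the geometry of a manifold is encoded in its modes of vibration. The eigenvalues alone do not suffice in general. The eigenvalues together with the restrictions of an orthonormal eigenbasis to an open set do suffice \cite{BK,HLOS}.

Feizmohammadi and Krupchyk \cite{FK} drew attention to the range between these two extremes, which is where passive imaging lies. A passive observer sees only those modes that the unknown source happens to excite, and sees each of them with an unknown amplitude. The results of \cite{FK} recover a potential when a finite or very thin part of the spectrum is missing, and recover a metric when nothing is missing. Their applications therefore require a simple spectrum and a source that excites essentially every mode. Whether such assumptions are needed in dimension two and higher is left open there. This leads to the following question.
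\begin{itemize}
\item[\textbf{(Q)}] \emph{How few non-normalized eigenpairs, observed on an open set, are enough to determine the manifold itself?}
\end{itemize}
We show that on Anosov surfaces, observed on a set that carries the topology, any infinite number is enough.

\subsection{Inverse spectral results}

For $j=1,2$, let $(M_j,g_j)$ be a smooth, closed, connected Riemannian manifold, let $V_j\in C^\infty(M_j)$ be real-valued, and put $P_j=-\Delta_{g_j}+V_j$. Let $O$ be a nonempty open subset of both $M_1$ and $M_2$, with the same smooth structure.

\begin{definition}
A number $\lambda$ is \emph{shared on $O$} by $P_1$ and $P_2$ if there are nonzero functions $\psi^{(j)}\in C^\infty(M_j)$ such that
\[
P_j\psi^{(j)}=\lambda\psi^{(j)}\ \text{ on } M_j,\quad j=1,2,\qquad\text{and}\qquad \psi^{(1)}=\psi^{(2)}\ \text{ on } O.
\]
\end{definition}

This involves one eigenfunction of each operator. Its norm, the multiplicity of $\lambda$, and the position of $\lambda$ in the two spectra play no role.

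An \emph{Anosov surface} is a closed connected surface whose geodesic flow is Anosov, for example one of negative curvature. We make one assumption on the observation set and one on the competing operator.
\begin{enumerate}
\item[\textbf{(D)}] The set $O$ is connected, and $M_1\setminus O$ is contained in a finite union of pairwise disjoint, smoothly embedded closed discs.
\item[\textbf{(O)}] There are $C,N\ge0$ such that $\|\psi\|_{L^2(M_2)}\le C(1+|\lambda|)^N\|\psi\|_{L^2(O)}$ whenever $P_2\psi=\lambda\psi$.
\end{enumerate}
The discs in \textbf{(D)} may have any size and shape. For instance, $O$ may be an arbitrarily thin neighborhood of $2\mathfrak g$ loops that cut a surface of genus $\mathfrak g$ into a polygon. Assumption \textbf{(O)} holds with $N=0$ if every geodesic of $M_2$ meets $O$, which is the geometric control condition; see \cite[Lemma 2.1]{FK}. It also holds if $M_2$ is an Anosov surface \cite{DJN}.

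Our main result is the following.

\begin{theorem}\label{thm_main}
Let $(M_1,g_1)$ be an oriented Anosov surface and let $(M_2,g_2)$ be a closed, connected, oriented surface. Assume \textbf{(D)} and \textbf{(O)}. If $P_1$ and $P_2$ share infinitely many eigenvalues on $O$, then there is a diffeomorphism $\Phi:M_1\to M_2$ such that
\[
\Phi|_O=\mathrm{Id},\qquad g_1=\Phi^*g_2,\qquad V_1=V_2\circ\Phi .
\]
\end{theorem}

\begin{remark}
No density or growth condition is placed on the shared eigenvalues. Neither the topology of $M_2$ nor the equality $g_1=g_2$ on $O$ is assumed.
\end{remark}

\begin{remark}\label{rem_embed}
Recall that a compact manifold is \emph{simple} if it is simply connected and has strictly convex boundary and no conjugate points. Every simple surface embeds isometrically in an Anosov surface \cite{CEG}. Theorem~\ref{thm_main} thus applies to every simple medium, once it is placed in a suitable enclosure, and it distinguishes that medium from all nontrapping competitors.
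\end{remark}

The Anosov hypothesis cannot simply be dropped.

\begin{example}\label{ex_sphere}
Let $g_j=dr^2+f_j(r)^2d\vartheta^2$ on $\mathbb S^2$. Here $f_1=\sin r$, and $f_2$ is a small nontrivial perturbation of $f_1$, supported in an annulus inside a small polar cap. Let $O$ be the complement of the closed cap. Put $q_j=(f_j^{1/2})''/f_j^{1/2}$, $V_1=0$ and $V_2=q_1-q_2$. If $\psi$ is a zonal spherical harmonic, then $(f_1/f_2)^{1/2}\psi$ is an eigenfunction of $P_2$ with the same eigenvalue, and it equals $\psi$ on $O$. So \textbf{(D)} and \textbf{(O)} hold and infinitely many eigenvalues are shared, although the surfaces are not isometric.
\end{example}

The shared eigenfunctions in this example are very special. Our second result shows that on any manifold, in any dimension, a typical sparse set of eigenpairs does detect the metric. Its setting is the main class of examples in \cite{FK}.

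\begin{theorem}\label{thm_random}
Let $(M,g_1)$ be closed and connected, of dimension $n\ge2$. Let $\Omega\subset M$ be a compact domain that is simple for $g_1$, and put $O=M\setminus\Omega$. Let $\{\psi_k\}_{k\ge1}$ be an orthonormal eigenbasis of $P_1$, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$. Fix $\eps\in(0,1)$, and form $\mathbb A\subset\mathbb N$ by including each $k$ independently with probability $k^{\eps-1}$. Then, almost surely, the following holds.

Let $g_2$ be any metric on $M$ such that $g_2=g_1$ on $O$ and $(\Omega,g_2)$ is simple, and let $V_2$ be any smooth real potential. Suppose that for all large $k\in\mathbb A$ the function $\psi_k|_O$ extends to an eigenfunction of $P_2$ with eigenvalue $\lambda_k$. Then $(\Omega,g_1)$ and $(\Omega,g_2)$ have the same boundary distance function.
\end{theorem}

\begin{remark}
The set $\mathbb A$ contains about $N^\eps/\eps$ of the first $N$ indices, and the exceptional event does not depend on the competitor. The conclusion implies that the two metrics on $\Omega$ are isometric if $n=2$ \cite{PU}, if they are conformal \cite{MR}, or if $n\ge3$ and $g_1$ has nonpositive sectional curvature in $\Omega$ \cite{SUV}.
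\end{remark}

\begin{remark}
We do not know whether a version of Theorem~\ref{thm_main} holds when $O$ is a small disc, or in higher dimensions. A single eigenpair is never enough when $M_1\setminus\overline O\neq\emptyset$: perturb a real eigenfunction in a ball where it does not vanish, and define $V_2$ by the equation. We make no claim about larger finite sets.
\end{remark}

We now describe the proofs. They compare the two geodesic flows along segments that begin and end in $O$. The flows agree on short segments, and \textbf{(D)} makes the space of segments connected. If the flows do not agree on all segments, there is one at which they agree to infinite order but not identically. We call this \emph{flat contact}.

Near such a segment the difference of travel times takes arbitrarily small nonzero values, and it varies slowly. Where it is of the size of the wavelength $h=\lambda^{-1/2}$, the two media shift the phase of a wave by different amounts, so a shared eigenfunction must almost vanish there. This produces a hole in phase space of radius $h^\delta$, with $\delta>0$ as small as we wish (Proposition~\ref{prop_hole}). Theorem~\ref{thm_random} follows because typical eigenfunctions fill such holes.

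For an arbitrary sequence of eigenfunctions, the theorem of Dyatlov, Jin and Nonnenmacher \cite{DJN} excludes only holes of fixed size. To bridge this gap we use flat contact a second time. It gives the phase space distribution of a shared eigenfunction an additional approximate symmetry, which acts as a small translation at every scale. The hyperbolic flow amplifies these translations, so that mass can be steered from a ball of radius $r^{1/2}$ into any ball of radius $r$. Iterating from a fixed scale down to $h^\delta$ excludes the hole (Proposition~\ref{prop_nohole}).

\subsection{Previous literature on \textbf{(Q)}}

With norming constants, the recovery of a manifold goes back to the boundary control method of Belishev and Kurylev \cite{BK}; see \cite{HLOS} for closed manifolds. Finitely many eigenpairs may be omitted \cite{Is,KK}.

Without norming constants, Feizmohammadi, Krupchyk and Uhlmann \cite[Theorem 1.11]{FKU} recovered the manifold from all eigenpairs, assuming that $O$ controls the geodesics and contains a point together with its antipodal set. For a known manifold, \cite[Theorems 1.3 and 1.16]{FK} recover a potential when a finite or very thin set of eigenvalues of $P_1$ is omitted. The second of these theorems covers Anosov surfaces.

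The same loss of normalization occurs for waves with disjoint sources and receivers. There the manifold is determined under a uniform observability bound \cite{LNOY}. Ylinen \cite{Y} recently weakened this to a subexponential bound, and showed by counterexamples that some hypothesis is needed. All these reconstructions of a manifold use the whole spectrum, up to finitely many terms. To our knowledge, no earlier result recovers a smooth metric from an arbitrary infinite part of it.

Our proof relies on the eigenfunction estimate of \cite{DJN}, which extends \cite{DJ}, and on the rigidity theorem of Guillarmou, Lefeuvre and Paternain \cite{GLP}. It is classical that high frequency waves carry lens data when they can be prescribed at will; see \cite{SU}, and \cite{CKSU} for recent work at a fixed high frequency. Here we have only one wave at each frequency, and we cannot choose it. The use of hyperbolicity to amplify small corrections is reminiscent of targeting in the control of chaos \cite{SOGY}. Once the metric is known, the potential is found by a linear argument in the spirit of \cite{GK}.

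\subsection{Applications to inverse problems with a single passive measurement}

For $f_j,f_j'\in L^2(M_j)$, consider the problems
\begin{align}
\partial_tv_j+P_jv_j&=0, & v_j|_{t=0}&=f_j, \label{heat}\\
i\partial_tv_j-P_jv_j&=0, & v_j|_{t=0}&=f_j, \label{schr}\\
\partial_t^2v_j+P_jv_j&=0, & (v_j,\partial_tv_j)|_{t=0}&=(f_j,f_j'). \label{wave}
\end{align}
In the first two cases we set $f_j'=0$.

\begin{theorem}\label{thm_passive}
Let $M_1$, $M_2$ and $O$ be as in Theorem~\ref{thm_main}, with \textbf{(D)} and \textbf{(O)}. Assume that $f_1$ or $f_1'$ is not a finite linear combination of eigenfunctions of $P_1$. Suppose that $v_1=v_2$ on $(0,\tau)\times O$ for some $\tau>0$ in the case \eqref{heat}, or on $(0,\infty)\times O$ in the cases \eqref{schr} and \eqref{wave}. Then there is a diffeomorphism $\Phi:M_1\to M_2$ with $\Phi|_O=\mathrm{Id}$ and
\[
g_1=\Phi^*g_2,\qquad V_1=V_2\circ\Phi,\qquad f_1=f_2\circ\Phi,\qquad f_1'=f_2'\circ\Phi .
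\]
\end{theorem}

\begin{remark}
The hypothesis holds for every nonsmooth $f_1$. By \cite[Lemma 2.4]{FK}, it also holds for \emph{every} nonzero $f_1$ that vanishes on some nonempty open set, so every localized source is admissible. In comparison, the recovery of a metric in \cite[Theorem 1.23]{FK} requires both spectra to be simple and all Fourier coefficients of both sources to be nonzero. Theorem~\ref{thm_passive} shows that generic assumptions of this kind, which are necessary in dimension one (see \cite[Section 1.3]{FK}), can be removed in dimension two.
\end{remark}

\subsection{Organization of the paper}
Theorems~\ref{thm_main}, \ref{thm_random} and~\ref{thm_passive} are proved in Sections~\ref{sec_main}, \ref{sec_random} and~\ref{sec_passive}, respectively. The Appendix contains one lemma on flat functions and one on Anosov flows.

\section{Proof of Theorem~\ref{thm_main}}\label{sec_main}

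Let $h^{-2}$ be a large shared eigenvalue. Let $u_1,u_2$ be the corresponding eigenfunctions, scaled by a common factor so that $u:=u_1$ has norm one. Let $\varphi^j_t$ be the Hamilton flow of $|\xi|_{g_j}^2/2$, and put
\[
U_j(t)=\exp\Big(-\frac{it}{2h}(h^2P_j-1)\Big),\qquad\text{so that}\qquad U_j(t)u_j=u_j .
\]
We write $\Sigma=S^*M_1$ and $\varphi_t=\varphi_t^1$. Balls $B(\rho,r)\subset\Sigma$ refer to an auxiliary Riemannian metric. We use the standard semiclassical calculus \cite{Zw,GS}. Lemma~\ref{lem_measure} and Subsection~\ref{sub_hole} are valid on all closed manifolds of dimension $n\ge2$.

\subsection{Phase space measures}

\begin{lemma}\label{lem_measure}
There is $K=K(n)\ge1$ with the following property. To each normalized eigenfunction $u$ of $P_1$ with eigenvalue $h^{-2}$ one can associate a positive measure $\mu$ on $\Sigma$, of mass $1+\mathcal O(h)$, such that
\begin{align}
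(\Op_h(a)u,u)&=\int_\Sigma a\,d\mu+\mathcal O(h\|a\|_{C^K}),\label{mu1}\\
\|\Op_h(a)u\|^2&=\int_\Sigma|a|^2\,d\mu+\mathcal O(h\|a\|^2_{C^K}),\label{mu2}
\end{align}
uniformly for smooth $a$ supported in a fixed compact subset of $T^*M_1$.
\end{lemma}

\begin{proof}
Let $\Op_h^+$ be a positive quantization, obtained by patching anti-Wick quantizations in charts. It differs from $\Op_h$ by $\mathcal O(h\|a\|_{C^K})$ in operator norm. Take $0\le\chi\in C_0^\infty(0,\infty)$ equal to $1$ near $1$. For $a\in C^\infty(\Sigma)$ put $\tilde a(x,\xi)=\chi(|\xi|)a(x,\xi/|\xi|)$. The positive functional $a\mapsto(\Op_h^+(\tilde a)u,u)$ defines $\mu$.

A symbol that vanishes on $\Sigma$ is divisible by $|\xi|^2-1$, and $(-h^2\Delta_{g_1}-1)u=\mathcal O(h^2)$. This gives \eqref{mu1} and the total mass. The composition formula gives \eqref{mu2}.
\end{proof}

We now recall \cite[Theorem 2]{DJN}. If $(M_1,g_1)$ is an Anosov surface and $a\in C_0^\infty(T^*M_1)$ does not vanish identically on $\Sigma$, then for small $h$ and all $v\in H^2(M_1)$,
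\[
\|v\|\le C\|\Op_h(a)v\|+C\,\frac{\log(1/h)}{h}\,\|(-h^2\Delta_{g_1}-1)v\| .
\]
For $v=u$ the last term is $\mathcal O(h\log(1/h))$. Define
\[
m(r)=\inf_{\rho\in\Sigma}\mu(B(\rho,r)).
\]
By \eqref{mu2} and a finite covering, for every fixed $r>0$ there is $c(r)$ such that
\begin{equation}\label{full}
m(r)\ge c(r)>0\qquad\text{for all sufficiently small }h .
\end{equation}

As a first consequence, $g_1=g_2$ on $O$ in the setting of Theorem~\ref{thm_main}. Indeed, $h^2(P_1-P_2)u=0$ on $O$. Applying $\Op_h(a)$ with $a\in C_0^\infty(T^*O)$ and using \eqref{mu2}, we get $\int|a|^2(1-|\xi|_{g_2}^2)^2\,d\mu\to0$. By \eqref{full}, $|\xi|_{g_2}=1$ on the part of $\Sigma$ over $O$. Assumption \textbf{(O)} now gives
\begin{equation}\label{standing}
g_1=g_2\ \text{ on }O,\qquad \|u_2\|_{L^2(M_2)}\le Ch^{-2N}.
\end{equation}

\subsection{Flat contact creates holes}\label{sub_hole}

In this subsection we assume only \eqref{standing}. Let $\rho_0\in S^*O$ and $T>0$ satisfy $\varphi^1_T(\rho_0)=\varphi^2_T(\rho_0)\in S^*O$. Then
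\[
\kappa=\varphi^2_{-T}\circ\varphi^1_T
\]
is a symplectic map, defined near $\rho_0$ in $T^*O$, that fixes $\rho_0$ and preserves $|\xi|$. The two flows coincide near $\varphi^1_T(\rho_0)$, so $\kappa$ is unchanged when $T$ is varied slightly. Rescaling $\xi$ has the same effect on the flows as rescaling time, and therefore $\kappa$ is locally homogeneous in $\xi$.

\begin{definition}
The pair $(\rho_0,T)$ is a \emph{flat contact} if $\kappa-\mathrm{Id}$ vanishes to infinite order at $\rho_0$, but does not vanish identically in any neighborhood of $\rho_0$.
\end{definition}

Fix a flat contact, and local coordinates near the base point of $\rho_0$. Since $d\kappa(\rho_0)=I$, there is a function $S(x,\eta)$ near $\rho_0$, homogeneous of degree one in $\eta$, such that
\[
\kappa\big(x+\partial_\eta S(x,\eta),\,\eta\big)=\big(x,\,\eta+\partial_xS(x,\eta)\big).
\]
Both $dS$ and $S=\eta\cdot\partial_\eta S$ vanish to infinite order at $\rho_0$. By homogeneity, $S|_\Sigma$ does not vanish identically in any neighborhood of $\rho_0$.

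Let $\chi_0\in C_0^\infty(O)$ equal $1$ near the base point of $\varphi_T^1(\rho_0)$. Let $\chi\in C_0^\infty(T^*O)$ equal $1$ near $\rho_0$ and have sufficiently small support. We quantize $\chi$ with kernel supported in $O\times O$, and set
\[
F=\Op_h(\chi)\,U_2(-T)\,\chi_0\,U_1(T):L^2(M_1)\to L^2(M_1).
\]
Below, $\Op_h$ denotes left quantization in the chosen coordinates.

\begin{lemma}\label{lem_F}
We have
\begin{equation}\label{Fu}
Fu=\Op_h(\chi)u+\mathcal O(h^\infty).
\end{equation}
Moreover, modulo $\mathcal O(h^\infty)$ in operator norm,
\begin{equation}\label{Frep}
F=\Op_h\big(e^{iS/h}b\big).
\end{equation}
Here $b$ is supported in a small fixed neighborhood of $\rho_0$, and $b=b_0+\mathcal O(h)$ in $C^\infty$ with $b_0$ independent of $h$.
\end{lemma}

\begin{proof}
We have $\chi_0U_1(T)u=\chi_0u_2$ and $U_2(-T)u_2=u_2$. By Egorov's theorem, $\Op_h(\chi)U_2(-T)(1-\chi_0)=\mathcal O(h^\infty)$. Together with \eqref{standing}, this proves \eqref{Fu}.

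Microlocally, $U_j(t)$ is a Fourier integral operator with classical amplitude, associated with $\varphi^j_t$. Hence $F$ is such an operator associated with $\kappa$. It can therefore be written with the phase $(x-y)\cdot\eta+S(x,\eta)+c_0$ for some constant $c_0$, and with an amplitude independent of $y$; see \cite[Chapter 8]{GS} and \cite[Chapters 10--11]{Zw}.

To find $c_0$, compare critical values. The action of $U_j(t)$ along a trajectory is $t(|\xi|^2+1)/2$, so the actions of $U_1(T)$ and $U_2(-T)$ cancel. The critical value of the phase above is $S-\eta\cdot\partial_\eta S+c_0=c_0$. Thus $c_0=0$.
\end{proof}

\begin{proposition}\label{prop_hole}
Suppose that a flat contact exists, and let $0<\delta<1/(8K)$. Then for every sufficiently small $h_0$ there is $z\in\Sigma$ such that
\[
\mu\big(B(z,h_0^\delta)\big)\le h_0^{1/2}
\]
for every shared eigenfunction $u$ with $h\in[h_0,2h_0]$.
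\end{proposition}

\begin{proof}
Let $\mathcal B(z,r)$ denote a Euclidean ball in the coordinates $(x,\eta)$. Put $\ell=C_0h_0^\delta$, with $C_0$ so large that $B(z,h_0^\delta)\subset\mathcal B(z,\ell)$ for $z\in\Sigma$ near $\rho_0$. Set $q=e^{iS/h}b_0-1$. We claim that there is $z=z(h_0)\in\Sigma$, tending to $\rho_0$ as $h_0\to0$, such that for $h\in[h_0,2h_0]$,
\begin{equation}\label{spot}
|q(z)|\ge c>0,\qquad |\partial^\alpha S|\le C_\alpha h^{1-\delta|\alpha|/2}\quad\text{on }\mathcal B(z,20\ell).
\end{equation}
If $b_0(\rho_0)\ne1$, take $z=\rho_0$ and use that $S$ vanishes to infinite order there. If $b_0(\rho_0)=1$, apply Lemma~\ref{lem_flat} to $S|_\Sigma$, with $\epsilon=h_0$ and $\gamma=\delta/2$. The derivative bounds extend off $\Sigma$ by homogeneity. Since $|S(z)|/h\in[1/2,1]$ and $b_0(z)\to1$, the claim follows.

By \eqref{spot}, $q$ varies by $\mathcal O(h^{\delta/2})$ on $\mathcal B(z,20\ell)$, so $|q|\ge c/2$ there. Choose two cutoffs in the class $S_\delta$, in which each derivative costs a factor $h^{-\delta}$. The first, $a$, equals $1$ on $\mathcal B(z,\ell)$ and is supported in $\mathcal B(z,2\ell)$. The second, $\zeta$, equals $1$ on $\mathcal B(z,8\ell)$ and is supported in $\mathcal B(z,16\ell)$. Then $a/q$ and $\zeta e^{iS/h}b$ belong to $S_\delta$.

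We next check that
\begin{equation}\label{far}
\Op_h(a/q)\,\Op_h\big((1-\zeta)e^{iS/h}b\big)=\mathcal O(h^\infty).
\end{equation}
The symbol of this product at $(x,\eta)$ is
\[
(2\pi h)^{-n}\iint e^{i\Theta/h}\,(a/q)(x,\xi)\,\big((1-\zeta)b\big)(y,\eta)\,dy\,d\xi,
\]
where $\Theta=(x-y)\cdot(\xi-\eta)+S(y,\eta)$. The map $G(y,\eta)=(y,\eta+\partial_yS(y,\eta))$ is $C^1$-close to the identity near $\rho_0$, and $|G(z)-z|=o(\ell)$ by \eqref{spot}. On the support of the integrand we therefore have
\[
|d_{y,\xi}\Theta|=|G(y,\eta)-(x,\xi)|\ge\tfrac12|(y,\eta)-z|-3\ell\ge\ell .
\]
The derivatives of $\Theta$ are bounded, so each integration by parts gains a factor $h\ell^{-2}$. The symbol is thus $\mathcal O(h^\infty)$. It is also compactly supported, and \eqref{far} follows.

By \eqref{Frep}, \eqref{far} and the $S_\delta$ calculus,
\[
\Op_h(a/q)\big(F-\Op_h(\chi)\big)=\Op_h(a)+\mathcal O(h^{1-2\delta}).
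\]
Applying this to $u$ and using \eqref{Fu}, we get $\|\Op_h(a)u\|=\mathcal O(h^{1-2\delta})$. Now \eqref{mu2} gives $\mu(B(z,h_0^\delta))=\mathcal O(h^{1-2K\delta})=\mathcal O(h^{3/4})$.
\end{proof}

\subsection{Flat contact is impossible on Anosov surfaces}

\begin{proposition}\label{prop_nohole}
Let $(M_1,g_1)$ be an Anosov surface, assume \textbf{(O)}, and suppose that infinitely many eigenvalues are shared on $O$. Then there is no flat contact.
\end{proposition}

\begin{proof}
Suppose that $(\rho_0,T)$ is a flat contact. We shall prove a lower bound for $m(h^\delta)$ that contradicts Proposition~\ref{prop_hole}.

\smallskip\noindent\emph{Step 1. Two approximate symmetries.}
Egorov's theorem, applied once to each of $U_2(-T)$ and $U_1(T)$, gives
\[
F^*\Op_h(a)F=\Op_h(a\circ\kappa)+\mathcal O(h\|a\|_{C^{K'}})
\]
for some $K'\ge K$ and all $a$ supported sufficiently near $\rho_0$. By \eqref{Fu} and \eqref{mu1}, it follows that $\int(a\circ\kappa-a)\,d\mu=\mathcal O(h\|a\|_{C^{K'}})$. Since $U_1(t)u=u$, the same estimate holds with $\varphi_t$ in place of $\kappa$, for $|t|\le1$ and all $a\in C^\infty(\Sigma)$.

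Put $\theta=1/(K'+1)\le1/2$. Mollifying at scale $h^\theta$, we obtain for Lipschitz functions $a$ on $\Sigma$
\begin{align}
\Big|\int(a\circ\varphi_t-a)\,d\mu\Big|&\le Ch^\theta\|a\|_{\Lip},&&|t|\le1,\label{inv1}\\
\Big|\int(a\circ\kappa-a)\,d\mu\Big|&\le Ch^\theta\|a\|_{\Lip},&&\supp a\subset\mathcal N.\label{inv2}
\end{align}
Here $\mathcal N$ is a fixed small neighborhood of $\rho_0$, the norm includes $\sup|a|$, and $a\circ\kappa$ is extended by zero.

\smallskip\noindent\emph{Step 2. The map $\kappa$ acts as a translation at every scale.}
Choose Darboux coordinates $w=(w_0,w')=(w_0,w_1,w_2)$ on $\Sigma$, centered at $\rho_0$, in which the contact form is $dw_0+w_1\,dw_2$. The flow is then generated by $\partial_{w_0}$. We take the auxiliary metric to be Euclidean in these coordinates near $\rho_0$.

Being homogeneous and symplectic, $\kappa$ preserves the contact form, and hence also $\partial_{w_0}$. Thus $\kappa(w)=w+Y(w')$, where $Y=(Y_0,Y_1,Y_2)$ vanishes to infinite order at $0$, but not identically near $0$. Preservation of the contact form reads
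\[
d(Y_0+w_1Y_2)=Y_2\,dw_1-Y_1\,dw_2-Y_1\,dY_2 .
\]
Integrating from $0$, we get
\begin{equation}\label{Y0}
|Y_0(w')|\le C|w'|\max_{|y|\le|w'|}|Y(y)| .
\end{equation}

Let $A$ be the constant of Lemma~\ref{lem_connect}. Fix $\beta\ge1$ such that, for small $r$, the Lipschitz constant of $\varphi_t$ is at most $r^{-\beta}$ when $|t|\le A\log(1/r)+1$. For small $r$ put
\[
\epsilon=r^{\beta+2},\qquad R=r^{1/2},\qquad J=\lceil 2r/\epsilon\rceil .
\]
Apply Lemma~\ref{lem_flat} to $Y$ with $\gamma=1/(8\beta+16)$, so that $\epsilon^\gamma=r^{1/8}$. We obtain a point $z=(0,z')$, tending to $\rho_0$ as $r\to0$, and a unit vector $v=Y(z')/\epsilon$ such that
\begin{equation}\label{transl}
|dY|\le C\epsilon r^{-1/8},\qquad Y=\epsilon\big(v+\mathcal O(r^{3/8})\big)\qquad\text{on }B(z,10R).
\end{equation}
By \eqref{Y0}, the component $v_0$ tends to zero with $r$. The weak stable and weak unstable planes at $\rho_0$ intersect in the line $\R\partial_{w_0}$. Hence $v$ makes an angle at least $c>0$ with one of them, where $c$ is independent of $r$. We assume that it is the weak stable plane $E$. The other case is the same, with time reversed.

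\smallskip\noindent\emph{Step 3. Steering.}
Let
\[
\mathcal I=\{(i,t)\in\mathbb Z\times r^2\mathbb Z:\ 0\le i\le J,\ |t|\le A\log(1/r)+1\}.
\]
For small $r$ we have $|\mathcal I|\le r^{-\beta-5}$. We claim that for all $\rho\in\Sigma$ and $x\in B(z,R)$,
\begin{equation}\label{steer}
\varphi_t(\kappa^i(x))\in B(\rho,r/2)\qquad\text{for some }(i,t)\in\mathcal I .
\end{equation}

By \eqref{transl}, $\kappa^i(x)=x+i\epsilon v+\mathcal O(r^{11/8})$ for $0\le i\le J$. The polygonal path through these points therefore lies in $B(\rho',2r)$, where $\rho'=x+rv$, and its endpoints are $\rho'\pm rv+o(r)$.

Let $y$ be given by Lemma~\ref{lem_connect} for $\rho$ and $\rho'$, so that $d(y,\rho')\le r^2$. The weak stable distribution is continuous, and $B(\rho',2r)$ shrinks to $\rho_0$. Within this ball, the local weak stable leaf through $y$ is therefore a graph over $E$ with slope $o(1)$. Since $v$ makes an angle at least $c$ with $E$, the endpoints of the path lie on opposite sides of the graph.

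The path thus meets the leaf at a point $y'$, which is within $2\epsilon$ of some $\kappa^i(x)$. By Lemma~\ref{lem_connect} there is $|t|\le A\log(1/r)$ with $d(\varphi_t(y'),\rho)\le r^2$. Hence
\[
d\big(\varphi_t(\kappa^i(x)),\rho\big)\le r^2+2\epsilon r^{-\beta}=3r^2 .
\]
Rounding $t$ to a multiple of $r^2$ proves \eqref{steer}.

\smallskip\noindent\emph{Step 4. Transport of mass.}
Choose $0\le a\le1$ equal to $1$ on $B(\rho,r/2)$ and supported in $B(\rho,r)$. Choose $0\le\zeta\le1$ equal to $1$ on $B(z,2R)$ and supported in $B(z,3R)$. Both can be taken with Lipschitz norm at most $C/r$. Put $a_t=\zeta\cdot(a\circ\varphi_t)$.

For $(i,t)\in\mathcal I$, the function $a_t\circ\kappa^i$ is supported in $B(z,4R)\subset\mathcal N$, by \eqref{transl}. Its Lipschitz norm is at most $Cr^{-\beta-1}$, because $(1+C\epsilon r^{-1/8})^J\le2$. Apply \eqref{inv2} $i$ times, then the inequality $a_t\le a\circ\varphi_t$, and then \eqref{inv1} $\lceil|t|\rceil$ times. This gives
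\[
\int a_t\circ\kappa^i\,d\mu\le\int a\,d\mu+C\big(J+\log(1/r)\big)h^\theta r^{-\beta-1}
\le\mu(B(\rho,r))+h^\theta r^{-2\beta-3}.
\]
By \eqref{steer}, $\sum_{\mathcal I}a_t\circ\kappa^i\ge1$ on $B(z,R)$. We sum over $\mathcal I$ and take the infimum over $\rho$. With $C_1=2\beta+5$, we find
\begin{equation}\label{rec}
m(r)\ge r^{C_1}m(r^{1/2})-h^\theta r^{-C_1},\qquad 0<r\le r_1,
\end{equation}
where $r_1>0$ does not depend on $h$.

\smallskip\noindent\emph{Step 5. Iteration.}
Apply \eqref{rec} at the radii $r,r^{1/2},r^{1/4},\dots$ until the radius exceeds $r_1$. For small $r$ this takes fewer than $1/r$ steps. Since $m$ is nondecreasing and $\sum_{k\ge0}2^{-k}=2$, we obtain
\[
m(r)\ge r^{2C_1}m(r_1)-h^\theta r^{-C_1-1}.
\]
Take $r=h^\delta$ with $0<\delta<\min\{\theta/(4C_1),\,1/(8K)\}$. By \eqref{full}, we conclude that $m(h^\delta)\ge h^{3C_1\delta}\ge h^{3/8}$ for small $h$. On the other hand, Proposition~\ref{prop_hole} with $h_0=h$ gives $m(h^\delta)\le h^{1/2}$. The shared eigenvalues provide arbitrarily small $h$, so this is a contradiction.
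\end{proof}

\subsection{Recovery of the metric}

Let $D_1,\dots,D_L$ be the discs in \textbf{(D)}, and put $O_0=M_1\setminus\bigcup D_l\subset O$. The preimage $\widetilde O_0$ of $O_0$ in the universal cover $\widetilde M_1$ is a plane with a locally finite family of disjoint closed discs removed. In particular, it is connected.

An Anosov metric has no conjugate points \cite{Kl}. So any two distinct points of $\widetilde M_1$ are joined by a unique geodesic, which is minimizing and depends smoothly on the points. This has two consequences. First, no geodesic of $M_1$ stays in one of the discs, so every geodesic meets $O_0$. Second, the set
\[
X=\{(\rho,t):\ t>0,\ \rho\in S^*O_0,\ \varphi^1_t(\rho)\in S^*O_0\}
\]
is connected, since it is a continuous image of $(\widetilde O_0\times\widetilde O_0)\setminus\mathrm{diag}$.

Let $Z$ be the interior of the subset of $X$ on which $\varphi_t^1(\rho)=\varphi_t^2(\rho)$. It contains the short segments lying in $O_0$, so it is nonempty. Suppose that $(\rho_0,T)\in X$ is a boundary point of $Z$. By continuity, $\varphi_T^1(\rho_0)=\varphi^2_T(\rho_0)$. For $(\rho,t)$ near $(\rho_0,T)$, the equality $\varphi_t^1(\rho)=\varphi_t^2(\rho)$ is equivalent to $\kappa(\rho)=\rho$. Using homogeneity, we see that $\kappa$ is the identity on open sets accumulating at $\rho_0$, but on no neighborhood of $\rho_0$. Thus $(\rho_0,T)$ is a flat contact, contrary to Proposition~\ref{prop_nohole}.

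Hence $Z=X$. Exchanging the endpoints to cover $t<0$, we obtain
\begin{equation}\label{lens}
\varphi^1_t(\rho)=\varphi^2_t(\rho)\qquad\text{whenever }\rho\in S^*O_0\text{ and }\varphi^1_t(\rho)\in S^*O_0 .
\end{equation}
By \eqref{lens}, the formula $\Psi(\varphi^1_t(\rho))=\varphi^2_t(\rho)$, for $\rho\in S^*O_0$ and $t\in\R$, defines a map $\Psi:S^*M_1\to S^*M_2$. It intertwines the flows and is the identity on $S^*O_0$. Locally it equals $\varphi^2_t\circ\varphi^1_{-t}$ for some $t$. So it is a local diffeomorphism between closed connected manifolds, and therefore a finite covering.

We claim that $\Psi$ has degree one. Suppose that $\Psi(\sigma)=\rho\in S^*O_0$ with $\sigma\ne\rho$. Choose a loop $c$ in $S^*O_0$, based at $\rho$, whose projection to $M_1$ is not contractible. Some power $c^k$, $k\ge1$, lifts through $\Psi$ to a loop $c'$ based at $\sigma$. The loop $c^k$ is also its own lift, so by uniqueness of lifts $c'$ avoids $S^*O_0$.

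Thus $c'$ lies over a single disc, and it is freely homotopic to a power $e^l$ of the fibre $e$ through $\rho$. Applying $\Psi$, we see that $c^k$ and $e^l$ are conjugate in $\pi_1(S^*M_2)$. They are then equal there, since $M_2$ is oriented and so $e$ is central. As $\Psi_*$ is injective, they are equal in $\pi_1(S^*M_1)$ too. Projecting to the torsion-free group $\pi_1(M_1)$ gives a contradiction.

So $\Psi$ is a smooth conjugacy, and $g_2$ is Anosov. Comparing the first Betti numbers of $S^*M_1$ and $S^*M_2$ shows that $M_1$ and $M_2$ have the same genus. We can now apply \cite[Corollary 1.3]{GLP}: a diffeomorphism conjugating the geodesic flows of two Anosov metrics on a closed oriented surface has the form $\varphi^2_{t_0}\circ\Phi_*$, where $t_0\in\R$ and $\Phi$ is an isometry.

For $x\in O_0$, it follows that $\varphi^2_{t_0}$ maps the fibre over $\Phi(x)$ onto the fibre over $x$. Since $g_2$ has no conjugate points, $t_0=0$ and $\Phi(x)=x$. Finally, $\Phi|_O$ and the inclusion $O\subset M_2$ are local isometries of the connected surface $O$ that agree on $O_0$. Hence $\Phi|_O=\mathrm{Id}$.

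\subsection{Recovery of the potential}

We use $\Phi$ to identify $(M_2,g_2)$ with $(M_1,g_1)$. Put $W=V_1-V_2$ and $w=u_1-u_2$. Then $w=0$ on $O$, $\|w\|=\mathcal O(h^{-2N})$, and $(h^2P_2-1)w=-h^2Wu$. By Duhamel's formula,
\begin{equation}\label{duh}
U_2(t)w-w=\frac{ih}2\int_0^tU_2(s)Wu\,ds .
\end{equation}
Consider a closed geodesic, of length $t$. It passes through some $\rho\in S^*O$. Let $a$ be supported so near $\rho$ that $\supp a$ and $\varphi_{-t}(\supp a)$ both lie over $O$, and let $a(\rho)=1$.

Apply $\Op_h(a)$ to \eqref{duh}. The left side becomes $\mathcal O(h^\infty)$. On the right side we use Egorov's theorem and $U_2(s)u=u+\mathcal O(h)$. Regarding $W$ as a function on $T^*M_1$, we obtain
\[
\|\Op_h(aI)u\|=\mathcal O(h),\qquad\text{where}\quad I=\int_0^tW\circ\varphi_{-s}\,ds .
\]
By \eqref{mu2} and \eqref{full}, $I(\rho)=0$. So $W$ integrates to zero over every closed geodesic. On an Anosov manifold, a smooth function with this property vanishes \cite{DS}. Thus $V_1=V_2$, and Theorem~\ref{thm_main} is proved. \qed

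\section{Proof of Theorem~\ref{thm_random}}\label{sec_random}

Put $h_k=\lambda_k^{-1/2}$ for large $k$, and let $\mu_k$ be the measure that Lemma~\ref{lem_measure} associates with $\psi_k$.

\begin{lemma}\label{lem_random}
Let $\delta>0$ be sufficiently small, depending on $n$ and $\eps$. Almost surely, for all large $j$ and all $z\in\Sigma$, there is $k\in\mathbb A$ such that, with $h_0=2^{-j}$,
\[
h_k\in[h_0,2h_0]\qquad\text{and}\qquad\mu_k(B(z,h_0^\delta))>h_0^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $r=h_0^\delta$ and $d=2n-1=\dim\Sigma$. There is a family of $\mathcal O(r^{-d})$ balls of radius $r/3$ such that every ball of radius $r$ contains one of them. Fix a member $B$ of this family, and a bump function $0\le a\le1$ supported in $B$, with integral at least $cr^d$ and $|\partial^\alpha a|\le C_\alpha r^{-|\alpha|}$. Extend $a$ to a compactly supported symbol that is homogeneous of degree zero for $1/4\le|\xi|\le4$.

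Let $0\le\chi\le1$ be a nonzero function in $C_0^\infty(1/4,1)$. The semiclassical trace formula \cite[Chapters 14--15]{Zw} gives, for some $K''\ge K$ depending only on $n$,
\[
\sum_k\chi(h_0^2\lambda_k)\,(\Op_{h_0}(a)\psi_k,\psi_k)
=(2\pi h_0)^{-n}\Big(\int\chi(|\xi|^2)\,a\,dx\,d\xi+\mathcal O(h_0r^{-K''})\Big).
\]
By Weyl's law, all indices in this sum satisfy $k\le Ch_0^{-n}$. They also satisfy $h_k\in[h_0,2h_0]$. Rescaling $\xi$ and using \eqref{mu1}, we see that each matrix element equals $\int a\,d\mu_k+\mathcal O(h_0r^{-K})$.

For small $\delta$ it follows that the sum of $\mu_k(B)$ over these indices is at least $ch_0^{-n}r^d$. Since $\mu_k(B)\le2$, at least $c'h_0^{-n}r^d$ of them satisfy $\mu_k(B)\ge c'r^d>h_0^{1/2}$. The probability that $\mathbb A$ contains none of these is at most $\exp(-c''h_0^{-n\eps}r^d)$. If $\delta<\eps/2$, these probabilities are summable over $B$ and $j$, and the Borel--Cantelli lemma applies.
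\end{proof}

Fix $\delta<1/(8K)$ as in Lemma~\ref{lem_random}, and a set $\mathbb A$ for which its conclusion holds. Let $(g_2,V_2)$ be as in Theorem~\ref{thm_random}. A simple manifold is nontrapping, so $O$ satisfies the geometric control condition for $g_2$, and \eqref{standing} holds. Proposition~\ref{prop_hole} and Lemma~\ref{lem_random} then show that there is no flat contact.

Enlarge $\Omega$ slightly to a domain $\Omega'$ that is simple for both metrics. Let $d_1,d_2$ be the distance functions in $\Omega'$; they are smooth off the diagonal. The collar $O'=\operatorname{int}\Omega'\setminus\Omega$ is connected, because $\partial\Omega$ is a sphere of dimension $n-1\ge1$. Hence $X=(O'\times O')\setminus\mathrm{diag}$ is connected. Let $Z$ be the interior of $\{d_1=d_2\}$ in $X$. It contains points near the diagonal.

The map
\[
(x,y)\mapsto(\rho,t)=\big((x,-\partial_xd_1(x,y)),\,d_1(x,y)\big)
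\]
is a local diffeomorphism into $S^*O\times(0,\infty)$. For $(x,y)\in Z$, both $\varphi^1_t(\rho)$ and $\varphi^2_t(\rho)$ equal $(y,\partial_yd_1(x,y))$. Suppose that $(x_0,y_0)\in X$ is a boundary point of $Z$, corresponding to $(\rho_0,T)$. Then $\kappa-\mathrm{Id}$ vanishes to infinite order at $\rho_0$. As there is no flat contact, $\kappa=\mathrm{Id}$ near $\rho_0$.

For $(x,y)$ near $(x_0,y_0)$, the $g_2$-geodesic issuing from $\rho$ therefore reaches $y$ at time $d_1(x,y)$. It stays in $\Omega'$, being close to the $g_2$-geodesic from $x_0$ to $y_0$. By simplicity, $d_2(x,y)=d_1(x,y)$. This means that $(x_0,y_0)\in Z$, a contradiction.

Thus $d_1=d_2$ on $X$, and by continuity on $\partial\Omega\times\partial\Omega$. There they are the boundary distance functions of $\Omega$, since $\Omega$ is simple. \qed

\section{Proof of Theorem~\ref{thm_passive}}\label{sec_passive}

The reduction to spectral data is the standard one; compare \cite[Section 4]{FK}. In the case \eqref{heat}, analyticity in $t$ shows that $v_1=v_2$ on $(0,\infty)\times O$. For large $\operatorname{Re}z$, the Laplace transform of $v_j$ in the three cases is, respectively,
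\[
(P_j+z)^{-1}f_j,\qquad(z+iP_j)^{-1}f_j,\qquad(P_j+z^2)^{-1}(zf_j+f_j').
\]
These functions are meromorphic in $z\in\mathbb C$, so their restrictions to $O$ agree for $j=1,2$ and all $z$ outside the poles. In the third case we separate the odd and even parts in $z$. Let $\Pi^{(j)}_\lambda$ be the orthogonal projection onto $\ker(P_j-\lambda)$. Taking residues, we obtain
\begin{equation}\label{res}
\Pi^{(1)}_\lambda f_1=\Pi^{(2)}_\lambda f_2,\qquad\Pi^{(1)}_\lambda f_1'=\Pi^{(2)}_\lambda f_2'\qquad\text{on }O,\ \text{for all }\lambda\in\R .
\end{equation}

By hypothesis, $\Pi_\lambda^{(1)}f_1$ or $\Pi_\lambda^{(1)}f_1'$ is nonzero for infinitely many $\lambda$. By unique continuation, it is then nonzero on $O$. So \eqref{res} shows that each such $\lambda$ is shared on $O$, and Theorem~\ref{thm_main} provides $\Phi$.

After identifying the two surfaces by $\Phi$, we have $P_1=P_2$. By \eqref{res}, the functions $\Pi_\lambda(f_1-f_2)$ and $\Pi_\lambda(f_1'-f_2')$ vanish on $O$ for every $\lambda$. By unique continuation they vanish everywhere, so $f_1=f_2$ and $f_1'=f_2'$. \qed

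\appendix
\section{Auxiliary results for the proof of Theorem~\ref{thm_main}}

The first lemma says that a flat function takes every small size at some point near which it varies slowly.

\begin{lemma}\label{lem_flat}
Let $f$ be a smooth vector-valued function near $0\in\R^d$. Suppose that $f$ vanishes to infinite order at $0$, but not identically in any neighborhood of $0$. Fix $\gamma\in(0,1)$. Then for every sufficiently small $\epsilon>0$ there is a point $z$, tending to $0$ with $\epsilon$, such that
\[
|f(z)|=\epsilon=\max_{|w|\le|z|}|f(w)|,\qquad
|\partial^\alpha f(w)|\le C_\alpha\,\epsilon^{1-\gamma|\alpha|}\quad\text{for }|w-z|\le\epsilon^\gamma .
\]
The constants $C_\alpha$ do not depend on $\epsilon$.
\end{lemma}

\begin{proof}
The function $r\mapsto\max_{|w|\le r}|f(w)|$ is continuous, nondecreasing, positive for $r>0$, and $\mathcal O(r^\infty)$. Let $r$ be the smallest radius at which it equals $\epsilon$, and choose $z$ with $|z|=r$ and $|f(z)|=\epsilon$. Then $r\to0$ as $\epsilon\to0$, and $r\ge\epsilon^\gamma$ for small $\epsilon$. The ball $B=\{|w-z|\le\epsilon^\gamma\}$ therefore contains a ball $B'$ of half its radius on which $|f|\le\epsilon$.

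Fix an integer $L\ge1/\gamma$, and let $Q$ be the Taylor polynomial of $f$ at $z$ of degree $L$. On $B$ we have
\[
|\partial^\alpha(f-Q)|\le C\epsilon^{\gamma(L+1-|\alpha|)}\le C\epsilon^{1-\gamma|\alpha|},\qquad|\alpha|\le L .
\]
In particular, $|Q|\le C\epsilon$ on $B'$. Rescale $B$ to the unit ball and use the equivalence of norms on polynomials of degree at most $L$. This gives $|\partial^\alpha Q|\le C\epsilon^{1-\gamma|\alpha|}$ on $B$, which proves the estimate for $|\alpha|\le L$. For $|\alpha|>L$ the exponent is negative and the estimate is trivial.
\end{proof}

The second lemma is a standard quantitative form of transitivity. Let $\varphi_t$ be the geodesic flow of an Anosov surface. Let $W^s_L(\sigma)$ and $W^u_L(\sigma)$ be the arcs of radius $L$ about $\sigma$ in the strong stable and unstable leaves. Put $W^{ws}_L(\sigma)=\bigcup_{|s|\le L}\varphi_s(W^s_L(\sigma))$, and define $W^{wu}_L(\sigma)$ similarly.

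\begin{lemma}\label{lem_connect}
There is $A>0$ with the following property. For all small $r$ and all $\rho,\rho'\in\Sigma$ there is a point $y$ with $d(y,\rho')\le r^2$, such that every $y'\in W^{ws}_1(y)$ satisfies
\[
d(\varphi_t(y'),\rho)\le r^2\qquad\text{for some }|t|\le A\log(1/r).
\]
The same statement holds with $W^{wu}$ in place of $W^{ws}$.
\end{lemma}

\begin{proof}
The flow is transitive, so every weak stable leaf is dense \cite{FH}. Each such leaf therefore crosses every arc $W^u_1(\sigma')$ transversally. Transversal intersections persist under small changes of the base points. By compactness, there is $L$ such that $W^u_L(\sigma')\cap W^{ws}_L(\sigma)\ne\emptyset$ for all $\sigma,\sigma'\in\Sigma$.

Take $\sigma'=\varphi_\tau(\rho')$ and $\sigma=\varphi_{-\tau}(\rho)$ with $\tau$ large, and let $\varphi_\tau(y)$ be a point of the intersection. Then, for some $|s|\le L$,
\[
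d(y,\rho')\le Ce^{-c\tau},\qquad d(\varphi_{2\tau-s}(y),\rho)\le Ce^{-c\tau}.
\]
If $y'\in\varphi_{s'}(W^s_1(y))$ with $|s'|\le1$, then $\varphi_{2\tau-s-s'}(y')$ is within $Ce^{-c\tau}$ of $\varphi_{2\tau-s}(y)$. It remains to take $\tau=(3/c)\log(1/r)$. The second statement follows by reversing time.
\end{proof}

\end{document}
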